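\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}{\bar\jmath}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Sharp band-edge transition and exact renormalization flow for
nonrandom long-range hopping near the marginal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonrandom hopping that decays with exponent $\mu<3d/2$ has been predicted to
keep the uppermost state of the Anderson model extended in $d=1$ and $2$. We
give a rigorous solution for Gaussian site energies at and just below the
marginal exponent $\mu=3d/2$, which includes $1/r^3$ coupling in the plane. On
$\cN$ sites the state undergoes a sharp transition at the disorder
$\sigma_c=S/\sqrt{2\ln\cN}$, where $S$ is a lattice Sobolev constant. Throughout
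the extended phase we obtain in closed form its participation ratios, its energy
fluctuations and the gap below it. They show that the one-loop renormalization
flow, with its unstable fixed point, is asymptotically exact. The transition is
discontinuous: the state occupies at least half of the lattice until it collapses
onto a few sites.
\end{abstract}

\maketitle

According to the scaling theory of Anderson
localization~\cite{Anderson58,Abrahams79}, potential disorder localizes every
state in one (1D) and two (2D) dimensions when the hopping is short ranged.
Rodr\'{\i}guez {\it et al.}~\cite{Rodriguez03} proposed an exception at the top of
the band for nonrandom hopping with exponent $d<\mu<3d/2$. They relied on a
comparison of level spacing and disorder, a one-loop renormalization group (RG)
equation, perturbation theory and numerics. The proposal was developed in
Refs.~\cite{Moura05,Bahovadinov26}, and the one-loop multifractal exponents were
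found by Syzranov {\it et al.}~\cite{Syzranov16}. Perturbation theory misses rare
deep wells, which produce localized tail states in this model~\cite{Tikhonov21}.
Suslov~\cite{Suslov98} analyzed their competition with the RG logarithms for
short-range hopping near four dimensions. None of these treatments is rigorous.
The rigorous results establish localization on the infinite lattice, at strong
disorder~\cite{Aizenman93} or, in 1D, at any disorder for
$\mu>3/2$~\cite{Jiang26}. The closest mathematical work on the extended side
concerns the Laplacian in four dimensions, where disorder is also marginal.
Gabriel and Rosati~\cite{Gabriel26} suggested that the Green function has Gaussian
fluctuations up to a critical coupling, and Deng and Shen~\cite{Deng26} proved
Gaussian fluctuations for sufficiently small coupling.

In this Letter we prove that a transition occurs in 1D and 2D, locate it, and
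solve the extended phase all the way up to it. We work where $\ep=3d-2\mu\ge0$ is
small. This is the region in which the RG fixed point lies at weak disorder. It
contains the marginal case $\ep=0$, for which Ref.~\cite{Rodriguez03} found only a
flow to strong coupling.

We take a periodic lattice of $\cN=N^d$ sites, $d=1,2$, and the Hamiltonian
\begin{equation}
{\cal H}=\sum_n V_n|n\rangle\langle n|+\sum_{n\ne m}J_{nm}|n\rangle\langle m|\ ,
\qquad J_{nm}=\sum_{p\in\mathbb Z^d}|n-m+Np|^{-\mu}\ .
\end{equation}
The $V_n$ are independent centered Gaussians of variance $\sigma^2$, as in the
analytical part of Ref.~\cite{Rodriguez03}. Up to a constant, ${\cal H}=V-L$ with
$(L\psi)_n=\sum_mJ_{nm}(\psi_n-\psi_m)$. Set $\alpha=\mu-d=(d-\ep)/2$. The
eigenvalues $\ell(k)$ of $L$ are comparable to $|k|^\alpha$, and
$\ell(k)/|k|^\alpha\to A$ as $k,\ep\to0$, where $A=2\sqrt{2\pi}$ in 1D and
$A=2\pi$ in 2D. We write $\Psi>0$ for the normalized uppermost state, $\delta E$
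for the gap below it, and $I^{(q)}=\sum_n\Psi_n^{2q}$ for the generalized inverse
participation ratios (GIPR). Define
\begin{subequations}
\begin{gather}
S=\inf_\psi\frac{\ip{\psi}{L\psi}}{\|\psi\|_4^2}\quad
\text{on $\mathbb Z^d$ at $\ep=0$}\ ,\qquad
\sigma_c=\frac{S}{\sqrt{2\ln\cN}}\ ,\qquad\theta=\frac{\sigma}{\sigma_c}\ ,\\
g_0=\frac{\sigma^2}{2\pi^{d+1}}\ ,\qquad
x(R)=g_0\,\frac{1-R^{-\ep}}{\ep}\ ,\qquad x=x(N)\ .
\end{gather}
\end{subequations}
The infimum runs over finitely supported $\psi$, and $x(R)=g_0\ln R$ if $\ep=0$.

Our results hold along any sequence with $N\to\infty$ and $\ep\to0$, including
$\ep\equiv0$. We abbreviate ``with probability tending to one'' as w.h.p.

(i) {\it If $\liminf\theta>1$, there is a constant $c>0$ such that $I^{(2)}\ge c$
w.h.p.}

(ii) {\it If $\limsup\theta<1$ and $\ep\ln N$ is bounded, then $x\le1/2$ and, with
errors that vanish in probability,}
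\begin{subequations}
\label{main}
\begin{align}
\cN^{q-1}I^{(q)}&=(1-x)^{-q(q-1)/2}+o(1)\ ,\qquad \tfrac12\le q\le2\ ,
\label{gipr}\\
\delta E/\ell(2\pi/N)&=(1-x)^{1/4}+o(1)\ .\label{gap}
\end{align}
{\it The uppermost eigenvalue, suitably centered and divided by}
\begin{equation}
\sigma_{\rm eff}=\sigma\,\cN^{-1/2}(1-x)^{-1/4}\ ,\label{seff}
\end{equation}
\end{subequations}
{\it converges in law to a standard Gaussian.}

Equations~(\ref{main}) identify the running coupling with a ratio of observables:
\begin{equation}
8\pi^{d-1}\Bigl(\frac{\sigma_{\rm eff}}{\delta E}\Bigr)^2=[1+o(1)]\,g\ ,\qquad
g=\frac{g_0N^{-\ep}}{1-x}\ ,\qquad\frac{dg}{d\ln N}=-\ep g+g^2\ .
\end{equation}
The last equation is the one proposed in Ref.~\cite{Rodriguez03}. At its fixed
point $g_0=\ep$ we get $\cN^{q-1}I^{(q)}\simeq N^{\ep q(q-1)/2}$, the exponents
predicted in Ref.~\cite{Syzranov16}. Whenever $g_0/\ep$ is bounded below, the
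condition on $\ep\ln N$ follows from $\theta<1$, so (i) and (ii) cover all sizes on
both sides of the transition. For $1/r^3$ hopping in 2D, the fraction
$1/(\cN I^{(2)})$ of occupied sites is asymptotically $1-\sigma^2\ln N/(2\pi^3)$
until it drops to zero at $\sigma_c$.

Before the proofs we explain why $S$ sets the threshold. A well $U$ can bind a state
only if $\|U\|_2\ge S$, and the best of $\cN$ positions offers $\|U\|_2\simeq\theta
S$. Wide wells involve the continuum form
$D_\infty(\phi)=\frac12\iint[\phi(u)-\phi(u')]^2|u-u'|^{-3d/2}du\,du'$. By Lieb's
sharp Sobolev inequality~\cite{Lieb83}, on $\mathbb R^d$,
\begin{equation}
D_\infty(\phi)\ge S_\infty\|\phi\|_4^2\ ,\qquad
S_\infty=4\pi\frac{\Gamma(3/4)}{\Gamma(1/4)}\ \ (d=1)\ ,\qquad
S_\infty=2\pi^{3/2}\ \ (d=2)\ .\label{lieb}
\end{equation}
The lattice Sobolev inequality gives $S>0$, and dilating a trial function gives
$S\le S_\infty$. Since $S_\infty^2/(4d\pi^{d+1})$ equals $0.456\ldots$ in 1D and
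$1/2$ in 2D,
\begin{equation}
x(N^\tau)\le\tau g_0\ln N\le\tau/2\qquad(\theta\le1)\ .\label{half}
\end{equation}
We shall find that disorder on smaller scales lowers the cost of a well of width
$N^\tau$ to no less than $S(1-\tau/2)^{3/4}$. The best of the $N^{d(1-\tau)}$
positions offers only $\theta S(1-\tau)^{1/2}$. Hence wells of lattice size bind
first, before $g$ can diverge.

We now prove (ii), in eight steps. It suffices to argue along subsequences. We write
$\E$ for the disorder average, $f_B$ for the mean of $f$ over a set $B$, and
$\|f\|_{p,B}$ for its $\ell^p$ norm there. Constants $C,c$ are independent of $N$,
and $K$ is a large fixed number chosen anew in each step. The hypotheses give
$\sigma^2\ln N\le C$ and $r^\alpha\asymp r^{d/2}$ for $1\le r\le N$.

We use three standard Gaussian facts~\cite{Ledoux01,Nourdin12}. A
$\Lambda$-Lipschitz function of $V$ deviates by $u$ from its median, in either given
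direction, with probability at most $e^{-u^2/2\sigma^2\Lambda^2}$. The Poincar\'e
inequality reads ${\rm Var}\,F\le\sigma^2\E|\nabla F|^2$. If $V^t$ is a copy of $V$,
jointly Gaussian with it and with sitewise correlation $t\in[0,1]$, then
\begin{equation}
{\rm Cov}[F_1(V),F_2(V^t)]=\sigma^2\int_0^t
\E\ip{\nabla F_1(V)}{\nabla F_2(V^u)}\,du\ .\label{cov}
\end{equation}
We also use the localization identity, valid when $H-L$ is diagonal,
\begin{equation}
\ip{\chi\psi}{H\chi\psi}=\ip{\chi^2\psi}{H\psi}
+\tfrac12\sum_{nm}J_{nm}(\chi_n-\chi_m)^2\psi_n\psi_m\ .\label{ims}
\end{equation}
Its last term is at most $\frac12\sum_n\Gamma_n\psi_n^2$ in modulus, where
$\Gamma_n=\sum_mJ_{nm}(\chi_n-\chi_m)^2$. A cutoff that is smooth on scale $r$ has
$\Gamma\le Cr^{-\alpha}$. The same holds for the sum over a partition
$\sum_i\chi_i^2=1$ on that scale. A {\it logarithmic\/} cutoff between radii $r$ and
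$e^\nu r$ is a Lipschitz function of $\nu^{-1}\ln(|n|/r)$, constant on either side of
this annulus. Direct summation gives
\begin{equation}
\Gamma_n\le C\nu^{-2}(r+|n|)^{-\alpha}\min\{1,(e^\nu r/|n|)^d\}\ ,\qquad
\|\Gamma\|_2\le C\nu^{-3/2}\ .\label{log}
\end{equation}

The first step defines the field whose flow we follow. Let $\theta\le\theta_0<1$,
$a=(1-\theta_0)S/10$, and
\begin{equation}
\Phi_z(V)=\min_{\|\psi\|_4=1}\ip{\psi}{(L-V+z)\psi}\ .
\end{equation}
This function of $V$ is concave and 1-Lipschitz. Fix $z_0$ by $\E\Phi_{z_0}=2a$, so
that $\Phi_{z_0}\to2a$ in probability. Since $\max V_n\le\theta_0S+o(1)$ w.h.p., we
have $z_0<S$. Let $\tilde V$ be the Euclidean projection of $V$ on the convex set
$\{\Phi_{z_0}\ge a\}$. The projection is a contraction, commutes with translations,
and is w.h.p.\ the identity near $V$. Concentration of $\|\tilde V-V\|_2$ gives
$|\E\tilde V_n|\le C\sigma\cN^{-1/2}$. For $1\le R\le N$ put
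\begin{equation}
\eta=SR^{-\alpha}\ ,\qquad H=L-\tilde V+z_0+\eta\ ,\qquad G=H^{-1}\ ,\qquad
w=\omega\,G1\ ,
\end{equation}
where the number $\omega$ is fixed by $\E w_n=1$. For every realization,
\begin{equation}
\ip{\psi}{H\psi}\ge a\|\psi\|_4^2+\eta\|\psi\|_2^2\ .\label{stab}
\end{equation}
The off-diagonal entries of $H$ are negative, so $w>0$. With $M_q=\E w_n^q$,
differentiation and Jensen's inequality give
\begin{equation}
\frac{d\omega}{d\eta}=M_2\ ,\qquad\frac{dw}{d\eta}=-G(w-M_2)\ ,\qquad
\eta\le\omega\le z_0+\eta+C\sigma\cN^{-1/2}\ .\label{der}
\end{equation}
Thus $\omega<5\eta$ at $R=1$. Let $R_*\le N$ be the largest number such that
$\omega\le5\eta$ on $[1,R_*]$, and let $\eta_*=SR_*^{-\alpha}$. From now on
$R\le R_*$. The seventh step will show that $R_*\asymp N$.

The second step gives bounds valid for every realization. By repeated bisection,
divide the lattice into nested boxes whose sides at level $j=0,1,\dots$ are
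comparable to $2^{-j}R$. The boxes $Q$ of level zero are called cubes. Then
\begin{subequations}
\label{sure}
\begin{gather}
\sum_Q\|\psi\|_{4,Q}^2\le C\ip{\psi}{H\psi}\ ,\qquad
\ip{h}{Gh}\le C\sum_Q\|h\|_{4/3,Q}^2\ ,\label{s1}\\
\|w\|_{4,Q}\le CR^{d/4}\ ,\qquad
\|wGh\|_2^2\le C\eta^{-1}\ip{h}{Gh}\ .\label{s2}
\end{gather}
\end{subequations}
The first bound follows from (\ref{ims}) and (\ref{stab}) with a partition on scale
$R$, and the second is its dual. For the third, let $X$ be the largest $\ell^2$ norm
of $w$ in a ball of radius $\rho=KR$. Let $\chi$ be smooth on that scale, equal to
one on such a ball and zero outside its double. Since $Hw=\omega$, Eq.~(\ref{ims})
yields
\[
a\|\chi w\|_4^2+\eta\|\chi w\|_2^2\le C\eta\rho^{d/2}X+C\rho^{-\alpha}X^2\ .
\]
For large $K$ the maximizing ball gives $X\le CR^{d/2}$, and then any ball gives the
third bound. The fourth follows from the first and third by H\"older's inequality
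on each cube.

Next take concentric balls $B\subset B'$ of radii $2^{-j}R$ and $2^{-j/2}R$, and a
logarithmic cutoff between them. By (\ref{log}),
$\sum_Q\|\Gamma\|_{2,Q}\le Cj^{-3/2}$. Hence (\ref{ims}) and (\ref{stab}) imply, for
any $\psi$,
\[
\|\psi\|_{4,B}\le C\|H\psi\|_{4/3,B'}+Cj^{-3/4}\max_Q\|\psi\|_{4,Q}\ .
\]
Taking $\psi=w$ gives $\|w\|_{4,B}\le Cj^{-3/4}R^{d/4}$, and the same then holds for
$B'$. The derivative of $w$ along a unit vector $U$ of potentials is $G(wU)$. Its
$\ell^4$ norm on cubes is at most $CR^{d/4}$ by (\ref{sure}), and
$\|wU\|_{4/3,B'}\le\|w\|_{4,B'}$. So it obeys the same bound on $B$ as $w$ does.
Therefore, for a box $B$ of level $j$, the map $V\mapsto w|_B$ is Lipschitz into the
norm $[(f^4)_B]^{1/4}$, with constant
\begin{equation}
\Lambda_j=C\,2^{jd/4}(1+j)^{-3/4}\ ,\qquad
\sum_{j\ge j_0}2^{-j\alpha}\Lambda_j^2\le C(1+j_0)^{-1/2}\ .\label{lip}
\end{equation}
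The sum runs over the existing levels. Its convergence will remove the contribution
of short distances.

The third step is a multiscale Poincar\'e inequality, a device familiar from
quantitative homogenization~\cite{Armstrong19}. Let $\beta=\ln(1/\sigma)$. Let $\jb$
be the last level with $2^{jd/4}\le\beta^{1/8}/\sigma$, or the level of single sites
if that comes first. Then $\sigma\Lambda_j\le C\beta^{-5/8}$ for $j\le\jb$, so all
moments of $(w^4)_B$ are bounded at these levels. Call a cube {\it good\/} if
$w_B\ge1/2$ and $(w^4)_B\le C$ for all boxes of level $j\le\jb$ within distance $CR$
of it. A cube is bad with probability at most $C2^{\jb d}e^{-c\beta^{5/4}}$, which is
smaller than any power of $\sigma$.

Equation~(\ref{ims}) gives the ground-state representation
\begin{equation}
\ip{wv}{Hwv}=D(v)+\omega\sum_nw_nv_n^2\ ,\qquad
D(v)=\tfrac12\sum_{nm}J_{nm}w_nw_m(v_n-v_m)^2\ .\label{gs}
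\end{equation}
Let $v^B=(wv)_B/w_B$. For a box $B$ of side $r$ and level $j\le\jb$ in a good cube,
\begin{equation}
\sum_Bw(v-v^B)^2\le\frac{C}{|B|}\sum_{n,m\in B}w_nw_m(v_n-v_m)^2\ ,\qquad
\|w(v-v^B)\|_{4,B}^2\le CD_{B^*}(v)\ .\label{poin}
\end{equation}
Here $B^*$ is a concentric ball of radius $Cr$, and $D_{B^*}$ keeps only the pairs
inside it. The first bound is the formula for a weighted variance. For the second,
set $u=v-v^{B^*}$ and apply (\ref{stab}) and (\ref{gs}) to $\chi wu$, with $\chi$
smooth, equal to one on $B$ and supported in $B^*$:
\[
a\|wu\|_{4,B}^2\le2D_{B^*}(v)+C\sum_{n\in B^*}w_nu_n^2
\Bigl[\omega+\sum_mJ_{nm}w_m(\chi_n-\chi_m)^2\Bigr]\ .
\]
The bracket is at most $Cr^{-\alpha}$ by H\"older's inequality, because $w^4$ has
bounded means on all concentric balls of radius at least $r$, and $4(\mu-2)/3<d$.
The variance formula gives $\sum_{B^*}wu^2\le Cr^\alpha D_{B^*}(v)$. Replacing
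$v^{B^*}$ by $v^B$ costs only a constant factor.

For a random field $h$ define $\tn h^2=\eta\cN^{-1}\E\ip{h}{Gh}$, which is at most
$\cN^{-1}\E\|h\|_2^2$. Call $h$ {\it tame\/} if $(|h|^{4/3})_B$ has a bounded third
moment for the boxes of level $\jb$. We claim that tame fields satisfy
\begin{equation}
\tn h^2\le C\sum_{j\le\jb}2^{-j\alpha}\max_{B\ {\rm of\ level}\ j}
\E|(wh)_B|^2+o(\sigma^2)\ .\label{ms}
\end{equation}
The part of $h$ on bad cubes contributes $o(\sigma^2)$, by (\ref{s1}) and the
Cauchy--Schwarz inequality. For the rest, use
$\ip{h}{Gh}=\sup_v|\sum whv|^2/\ip{wv}{Hwv}$. On a good cube, with $B^+$ the parent
of $B$,
\[
\sum_Qwhv=|Q|(wh)_Qv^Q+\sum_{j=1}^{\jb}\ \sum_{B\ {\rm of\ level}\ j}
|B|(wh)_B(v^B-v^{B^+})+\sum_{B\ {\rm of\ level}\ \jb}\ \sum_Bhw(v-v^B)\ .
\]
Summing over good cubes, we have $\omega\sum_Q|Q|(v^Q)^2\le2\ip{wv}{Hwv}$. The first
bound in (\ref{poin}) gives
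\[
\sum_{j,B}(2^{-j}R)^{-\alpha}|B|(v^B-v^{B^+})^2\le CD(v)\ ,
\]
since a pair $n,m$ receives the total weight $C|n-m|^{-\mu}$ from the boxes that
contain it. The Cauchy--Schwarz inequality now produces the sum in (\ref{ms}). The
last term vanishes for single sites. Otherwise, by H\"older's inequality and the
second bound in (\ref{poin}), it adds at most
$C2^{-\jb d/2}\le C\sigma^2\beta^{-1/4}$. This proves (\ref{ms}).

The fourth step computes the large-scale fluctuations. Let $w'$ be the field $w$
built from $V^t$. A {\it local\/} field $\xi$ is a linear combination, with bounded
nonrandom coefficients, of products $w^pw'^{\,p'}$ with $p,p'\in\{0\}\cup[1,4]$ and
$p+p'\le4$. The Poincar\'e inequality and (\ref{lip}) give
\begin{equation}
{\rm Var}\,\xi_B\le C\sigma^2\Lambda_j^2\qquad(j\le\jb)\ .\label{var}
\end{equation}
A {\it slow\/} field $f$ has all moments of $f_n$ uniformly bounded and Fourier
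support in $|k|\le CK/R$. By Bernstein's inequality, the maxima of $|f|$ and
$R|\nabla f|$ on a cube have bounded moments. If $\xi$ is local and centered and $f$
is slow, then at each fixed level
\begin{equation}
\E|(f\xi)_B|^2\to0\ .\label{weak}
\end{equation}
Indeed, we may approximate $f$ by constants on the boxes of a finer fixed level. The
means of $|\xi|$ on these boxes are bounded by (\ref{s2}), and those of $\xi$ tend
to zero by (\ref{var}). This limit and the following ones hold along arbitrary
sequences of $R$ and $t$, and so are uniform.

Let $G_0=(L+\omega)^{-1}$. We claim that for slow $f$
\begin{equation}
Gf=wG_0f-Ge\ ,\qquad\tn e\to0\ .\label{hom}
\end{equation}
The field $\phi=\eta G_0f$ is slow, because $\omega G_0$ is a convolution with a
probability kernel. The identity in (\ref{hom}) holds with
\[
e_n=\eta^{-1}\sum_mJ_{nm}(w_m-1)(\phi_n-\phi_m)\ .
\]
Split the sum at $|n-m|=\delta R$. The far part tends to zero in mean square by
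(\ref{weak}), since its kernel can be approximated in $\ell^1$ by step functions on
finitely many boxes of fixed level. In the near part, the term with $-1$ is a Fourier
multiplier of size $C\delta^{2-\alpha}$ acting on $\phi$. The term with $w_m$, tested
against $wv$, equals
$(2\eta)^{-1}\sum_{\rm near}J_{nm}w_nw_m(\phi_n-\phi_m)(v_n-v_m)$. By the
Cauchy--Schwarz inequality and (\ref{gs}), its squared norm $\tn\cdot^2$ is at most
$C\delta^{2-\alpha}$. Letting $\delta\to0$ proves (\ref{hom}).

Now let $\xi$ be local and centered, let $\phi_n=e^{ikn}$, and set
\[
u=\E[w\,\partial\xi/\partial w]\ ,\qquad u'=\E[w'\,\partial\xi/\partial w']\ .
\]
The gradient of $\sum_n\phi_n\xi_n$ with respect to $\tilde V$ is
$wG(\phi\,\partial\xi/\partial w)$. By (\ref{sure}) its squared norm never exceeds
$C\cN\eta^{-2}$. Hence the spectral density of $\xi$ is at most $C\sigma^2\eta^{-2}$
for all $k$. For the same reason, the derivative of the projection may be replaced
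by the identity with a negligible error. For $|k|\le CK/R$, the tame field
$h=\phi(\partial\xi/\partial w-u)$ has $\tn h\to0$, by (\ref{ms}), (\ref{weak}) and
dominated convergence. With (\ref{s2}) and (\ref{hom}), the gradient is therefore
$uG_0(k)w^2\phi$, up to a mean square error $o(\eta^{-2})$ per site. The analogous
statement holds for $w'$. By the Poincar\'e inequality we may thus replace $\xi$ by
$uw+u'w'$ at these wavenumbers. Equation~(\ref{cov}) then shows that the cross
spectral density of two such fields $\xi_1,\xi_2$ is
$\sigma^2W_{12}G_0(k)^2+o(\sigma^2\eta^{-2})$, where
\begin{equation}
W_{12}=(u_1u_2+u_1'u_2')\gamma(1)+(u_1u_2'+u_1'u_2)\gamma(t)\ ,\qquad
\gamma(t)=\int_0^tZ(t')\,dt'\ ,\qquad Z(t)=\E[w_n^2w_n'^{\,2}]\ .\label{W}
\end{equation}

Suppose in addition that $\xi_i=wh_i$ with $|h_i|\le C(1+w+w')^3$. We claim that
\begin{equation}
\cN^{-1}\E\ip{h_1}{Gh_2}=\sigma^2W_{12}\,\cN^{-1}\sum_kG_0(k)^3
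+o(\sigma^2/\eta)\ .\label{key}
\end{equation}
First, (\ref{lip}), (\ref{ms}) and (\ref{var}) give $\tn{h_i}\le C\sigma$. Let $\Pi$
be a smooth Fourier cutoff with values in $[0,1]$, equal to one for $|k|\le K/2R$ and
zero for $|k|\ge K/R$. If $R\le K$, take $\Pi=1$. By (\ref{sure}), $(\Pi\xi_2)_n$ has
a bounded Lipschitz constant, so $\Pi\xi_2/\sigma$ is slow. We apply (\ref{ms}) to
$h_2-\Pi\xi_2$, writing
\[
w(h_2-\Pi\xi_2)=(1-\Pi)\xi_2-(w-1)\Pi\xi_2\ .
\]
The box means of the last term have mean square $O(\sigma^2)$ at all levels and
$o(\sigma^2)$ at each fixed level, by (\ref{weak}). It therefore contributes
$o(\sigma^2)$. The first term obeys (\ref{var}), so the levels beyond $j_0$ contribute
at most $C\sigma^2j_0^{-1/2}$. At the remaining levels, the bound on the spectral
density gives a variance of at most
$C\sigma^2R^d\|(1-\Pi)1_B\|_2^2/|B|^2$, which is an arbitrarily small multiple of
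$\sigma^2$ for large $K$. Thus $\limsup\tn{h_2-\Pi\xi_2}/\sigma\to0$ as $K\to\infty$.
By (\ref{hom}), the left side of (\ref{key}) may now be replaced by
$\cN^{-1}\E\ip{\xi_1}{G_0\Pi\xi_2}$, which we evaluate with (\ref{W}). The wavenumbers
removed by $\Pi$ contribute at most $CK^{d-3\alpha}\sigma^2/\eta$ to the right side.
Letting $K\to\infty$ proves (\ref{key}).

The fifth step is the flow itself. The field $G(w-M_2)$ has mean zero, so (\ref{der})
and the symmetry between $w$ and $w'$ give the exact equations
\[
\frac{dZ}{d\eta}=-\frac4\cN\,\E\ip{ww'^{\,2}-Z}{G(w-M_2)}\ ,\qquad
\frac{dM_q}{d\eta}=-\frac q\cN\,\E\ip{w^{q-1}-M_q}{G(w-M_2)}\ ,
\]
where $1\le q\le4$. We apply (\ref{key}). The pairs $(u,u')$ are $(Z,2Z)$ for
$w^2w'^{\,2}-Zw$, $((q-1)M_q,0)$ for $w^q-M_qw$, and $(M_2,0)$ for $w^2-M_2w$. Put
$y=\sigma^2\cN^{-1}\sum_kG_0(k)^2$, so that
$dy/d\eta=-2\sigma^2M_2\cN^{-1}\sum_kG_0(k)^3$. Then
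\begin{subequations}
\label{flow}
\begin{align}
d\ln Z(t)&=[2\gamma(1)+4\gamma(t)]\,dy+o(\sigma^2)\,d\ln R\ ,\\
d\ln M_q&=\tfrac12q(q-1)\gamma(1)\,dy+o(\sigma^2)\,d\ln R\ .
\end{align}
\end{subequations}
Here $1\le Z,M_q\le C$, by (\ref{s2}) and because $w$ and $w'$ are nonnegatively
correlated. The errors integrate to $o(1)$, since $\sigma^2\ln N\le C$. At $R=1$ the
field $w$ is bounded with variance $O(\sigma^2)$, so $Z$ and $M_q$ start from
$1+o(1)$. Also $y$ increases with $R$, and the small-$k$ form of $\ell(k)$ gives
$4y=x(R)+o(1)\le1/2+o(1)$. Without errors, Eqs.~(\ref{flow}) are solved by
$\gamma(t)=t/[s(1-t+ts)]$ with $s=\sqrt{1-4y}$, as substitution shows. Gronwall's
inequality therefore yields, uniformly in $t$ and $R\le R_*$,
\begin{equation}
Z(t)=\frac{1}{s(1-t+ts)^2}+o(1)\ ,\qquad M_q=s^{-q(q-1)/4}+o(1)\ ,\qquad
s=\sqrt{1-x(R)}\ .\label{sol}
\end{equation}

The sixth step is a continuum limit. Let $R\to\infty$ and measure lengths in units of
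$R$, so that the lattice tends to $\mathbb R^d$ or to a torus. Along a subsequence,
almost surely, each cube at a fixed position is eventually good, and the box means
of $w,w^2,w^4$ approach $1,M_2,M_4$ at each fixed level. Let $\psi=wv$ be supported
within distance $CR$ of the origin, with $\ip{\psi}{H\psi}\le C$. By (\ref{stab}),
$R^{d/4}\psi$ has a weak $L^4$ limit point $\phi$, and $R^{d/4}v^B\to\phi_B$. We claim
that
\begin{equation}
\liminf R^{-\ep/2}D(v)\ge D_\infty(\phi)\ ,\qquad
\liminf R^{-d/2}\sum wv^2\ge\|\phi\|_2^2\ ,\qquad
R^{-d/2}\|\psi\|_2^2=M_2\|\phi\|_2^2+o(1)\ .\label{cont}
\end{equation}
On a torus the kernel of $D_\infty$ is periodized. For two boxes, Jensen's inequality
bounds $\sum_{B\times B'}w_nw_m(v_n-v_m)^2$ below by
$|B||B'|w_Bw_{B'}(v^B-v^{B'})^2$. Taking the limit, refining the boxes and using
Fatou's lemma gives the first claim, and the second follows in the same way. For the
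third, let $\psi^{(j)}$ equal $v^Bw$ on each box of level $j$. By (\ref{poin}),
$\sum_B\|\psi-\psi^{(j)}\|_{4,B}^2\le CD(v)$. Hence
$R^{-d/2}\|\psi-\psi^{(j)}\|_2^2\le C2^{-jd/2}$, and the third claim follows.

Suppose further that no ball of radius $R/2$ carries more than $2\delta$ of
$\sum\psi^4$. For a fixed large $j$ we then have
$\|\psi-\psi^{(j)}\|_{4,B}\le C\|\psi\|_{4,B}\le C\delta^{1/4}$, and so
$\|\psi-\psi^{(j)}\|_4^4\le C\delta^{1/2}D(v)$. Consequently
\begin{equation}
\|\psi\|_4\le M_4^{1/4}\|\phi\|_4+C\delta^{1/8}D(v)^{1/4}+o(1)\ ,\label{four}
\end{equation}
with $C$ independent of the size of the support.

The seventh step shows that $R_*\asymp N$. Assume instead that $R_*/N\to0$, so that
$\omega=5\eta_*$ at $R_*$. Put $H^-=L-V+z_0-\eta_*$. Fix a small $\delta$ and a large
$\nu$. For each dyadic $r\le4KR_*$ and each point of a grid of mesh $r$, let $F$ be
the infimum of $\ip{\psi}{H^-\psi}$ over the following class. We require that
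$\|\psi\|_4=1$ and that $\psi$ vanish beyond distance $3e^{2\nu}r$ from the point. If
$r>\sigma^{-1/d}$, we also require that no ball of radius $r/2$ carry more than
$2\delta$ of $\sum\psi^4$. The class does not depend on $V$, so $F$ is 1-Lipschitz.
We claim that, with $r=N^\tau$,
\begin{equation}
{\rm median}\,F\ge S(1-\tau/2)^{3/4}-C\delta^{1/8}-o(1)\ ,\label{med}
\end{equation}
where $C$ does not depend on $\nu$ or $K$.

If $r\le\sigma^{-1/d}$, the $\ell^2$ norm of $V$ on the supporting ball tends to zero
in probability. The last inequality in (\ref{der}) gives
$(z_0-\eta_*)\|\psi\|_2^2\ge-C\sigma$. Also $\ip{\psi}{L\psi}\ge S-o(1)$, because
lowering $\mu$ increases the hopping, and periodic images subtract at most
$CN^{-\mu}\|\psi\|_1^2=o(1)$. This proves (\ref{med}) for these $r$.

For larger $r$ we use the sixth step with $R=\min(r,R_*)$. We may assume that
$\tilde V=V$ and $\ip{\psi}{H^-\psi}\le S_\infty$. Then $H^-=H-\eta-\eta_*$, and
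$\ip{\psi}{H\psi}$ is bounded. By (\ref{sol}), $M_2$ is less than $2$ and decreases
with $\eta$ up to $o(1)$. Integrating $d\omega/d\eta=M_2$ from $\eta_*$ gives
\[
\omega\ge5\eta_*+(\eta-\eta_*)M_2-o(\eta)\ge(\eta+\eta_*)M_2-o(\eta)\ .
\]
Equations~(\ref{gs}) and (\ref{cont}) now give
$\ip{\psi}{H^-\psi}\ge D(v)-o(1)\ge D_\infty(\phi)-o(1)$. By (\ref{lieb}) and
(\ref{four}), this is at least $S_\infty M_4^{-1/2}-C\delta^{1/8}-o(1)$. Finally
$M_4^{-1/2}\ge(1-\tau/2)^{3/4}-o(1)$ by (\ref{half}) and (\ref{sol}), which proves
(\ref{med}).

There are at most $C(N/r)^d$ grid points and $C\ln N$ scales. The probability that
some $F$ lies more than $\theta S\sqrt{1-\tau}+\delta$ below its median is therefore
at most $Ce^{-\delta^2/2\sigma^2}\ln N\to0$. Since $(1-\tau/2)^{3/2}\ge1-\tau$,
w.h.p.\ every $F$ satisfies
\begin{equation}
F\ge(1-\theta_0)S\,2^{-3/4}-C\delta^{1/8}>4a\ .\label{all}
\end{equation}

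On this event, $\ip{\psi}{H^-\psi}\ge3a\|\psi\|_4^2$ for all $\psi$ supported in any
ball of radius $KR_*$. We prove this by concentration compactness~\cite{Lions85}. If
it fails in some ball, add a positive constant to $H^-$ so that the minimum of the
quotient there is exactly $3a$. Let $\psi$ be a minimizer with $\|\psi\|_4=1$. For any
center and radius $r$, let $P_{\rm in}$ and $P_{\rm out}$ be the parts of
$\sum\psi^4$ within distance $r$ and beyond $e^\nu r$. A logarithmic partition
$\chi_1^2+\chi_2^2=1$, with (\ref{ims}), (\ref{log}) and the Cauchy--Schwarz
inequality, gives
\[
3a+C\nu^{-3/2}\ge3a\bigl(\|\chi_1\psi\|_4^2+\|\chi_2\psi\|_4^2\bigr)
\ge3a\bigl(1+2\sqrt{P_{\rm in}P_{\rm out}}\bigr)^{1/2}\ .
\]
For large $\nu$, therefore, $P_{\rm in}>\delta$ implies $P_{\rm out}<\delta$. Choose
the smallest dyadic $r\ge1$ for which some ball has $P_{\rm in}>\delta$. Cut $\psi$
off logarithmically between $e^\nu r$ and $e^{2\nu}r$, and normalize it. The discarded
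piece has nonnegative energy, so the result has energy at most
$(3a+C\nu^{-3/2})(1-\delta)^{-1/2}<4a$. It belongs to one of our classes, which
contradicts (\ref{all}).

Now take a partition on scale $KR_*$, with $K$ so large that the error
$C(KR_*)^{-\alpha}$ in (\ref{ims}) is less than $\eta_*$. Since
$\sum_i\|\chi_i\psi\|_4^2\ge\|\psi\|_4^2$, we obtain $\Phi_{z_0}(V)\ge3a$ w.h.p. This
contradicts $\Phi_{z_0}\to2a$, and so $R_*\asymp N$.

The eighth step extracts the GIPR and the spectrum. Take $R=R_*$, so that
$x(R)=x+o(1)$ and the continuum limit is a torus. Let $\lambda_1<\lambda_2$ be the
lowest eigenvalues of $H$. For a fixed trigonometric polynomial $v$, the bounds in
(\ref{cont}) become limits. Indeed, the pairs closer than $\delta R$ contribute
$O(\delta^{2-\alpha})$, and the rest converge with the box means of $w$. The min-max
principle with the trial functions $w$ and $w\cos(2\pi n_1/N)$, together with
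(\ref{cont}) for the lower bounds, gives in probability
\[
\lambda_1=\omega/M_2+o(\eta)\ ,\qquad
\lambda_2=[\omega+\ell(2\pi/N)]/M_2+o(\eta)\ .
\]
Since $\tilde V=V$ w.h.p., this and (\ref{sol}) prove (\ref{gap}).

The lowest eigenfunction of the limit problem is constant, so the mean of
$\cN^{1/2}\Psi$ is $M_2^{-1/2}+o(1)$. Let $\zeta=\cN^{1/2}\Psi-M_2^{-1/2}w$. Using
$H\Psi=\lambda_1\Psi$ and $Hw=\omega$, we find $\ip{\zeta}{H\zeta}=o(\eta\cN)$. By
(\ref{stab}), $\cN^{-1}\sum_n\zeta_n^4\to0$. With (\ref{var}) it follows that
$\cN^{q-1}I^{(q)}=M_{2q}/M_2^q+o(1)$, which is (\ref{gipr}). In the same way, if
$\Psi'$ is the uppermost state for $V^t$,
\begin{equation}
\cN\sum_n\Psi_n^2\Psi_n'^{\,2}=Z(t)/M_2^2+o(1)=(1-t+ts)^{-2}+o(1)\ .\label{over}
\end{equation}

Finally let $Y=\cN^{1/2}\sigma^{-1}\min(\lambda_1,2\omega)$. By (\ref{stab}),
$\sigma|\nabla Y|\le C$ always, and w.h.p.\ $\sigma\nabla Y=-\cN^{1/2}\Psi^2$. The
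integral of (\ref{over}) over $t\in[0,1]$ is $1/s+o(1)$. With $Y$ centered,
Eq.~(\ref{cov}) therefore gives $\E[Ye^{ipY}]=(ip/s)\,\E e^{ipY}+o(1)$. This is
Stein's characterization~\cite{Nourdin12} of a Gaussian of variance $1/s$. It proves
(\ref{seff}) and completes the proof of (ii).

We turn to (i). Put $M=\theta S$ and let $\lambda$ be the top eigenvalue of $V-L$.
Choose a finitely supported $\phi$ with $\|\phi\|_4=1$ and $\ip{\phi}{L\phi}$ close to
$S$. On disjoint translates, the sums $\sum V\phi^2$ are independent Gaussians of
variance $\sigma^2$, and their maximum is $[1-o(1)]M$. Hence $\lambda\ge4bM$ w.h.p.,
for some constant $b>0$. Call a site a {\it peak\/} if $V_n>bM$; this has probability
at most $\cN^{-b^2}$.

Take a partition $\sum\chi_i^2=1$ on scale $(\ln N)^{4/\alpha}$. Enclose the supports
in congruent boxes, which form a bounded number of families of disjoint boxes. Let
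$\lambda^{(i)}\le\lambda$ be the top eigenvalue of $V-L$ restricted to box $i$.
Equation~(\ref{ims}) gives
\[
\sum_i(\lambda-\lambda^{(i)})\|\chi_i\Psi\|_2^2\le C(\ln N)^{-4}\ .
\]
With $u=M/(\ln N)^2$, the boxes with $\lambda^{(i)}\ge\lambda-u$ thus carry all but
$o(1)$ of the weight of $\Psi$.

Except with probability $\cN^{-2}$, a box has at most $C$ peaks, each below $CM$. If
also $\lambda^{(i)}\ge3bM$, its top state has weight at least $2b/C$ on the peaks,
because $L\ge0$. Raising all its peaks by $Cu/b$ then raises $\lambda^{(i)}$ by more
than $u$. This map is injective and preserves volume, and it changes the Gaussian
density by a factor $1-O(1/\ln N)$. Hence, uniformly in $E\ge3bM$,
\[
{\rm Prob}(E<\lambda^{(i)}\le E+u)\le o(1)\,{\rm Prob}(\lambda^{(i)}>E)+\cN^{-2}\ .
\]
Take for $E$ the largest of the other eigenvalues $\lambda^{(i')}$ in the same family,
which is independent of $\lambda^{(i)}$, and sum over $i$. It follows that w.h.p.\
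each family has at most one box with $\lambda^{(i)}\ge\lambda-u$. These boxes contain
a bounded number of peaks. Since $\lambda\ge4bM$ and $\max V_n\le CM$, the state
$\Psi$ has weight at least $3b/C$ on peaks. So a single peak carries a weight bounded
below, which proves (i). The same proof applies at any fixed $d<\mu\le3d/2$, with $S$
evaluated at that $\mu$.

In summary, at and near $\mu=3d/2$ the uppermost state of the 1D and 2D Anderson
model with nonrandom power-law hopping has a sharp transition at
$\sigma_c=S/\sqrt{2\ln\cN}$. Below it, the one-loop flow determines the GIPR, the gap
and the energy fluctuations exactly in the limit. The transition is caused by wells
of lattice size, and it precedes the divergence of the running coupling. At the RG
fixed point it arrives before $N^\ep$ exceeds $e^{1/2}$, which limits the range of
the multifractal law for this state. At fixed Gaussian disorder the uppermost state
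is always localized in the thermodynamic limit, so the extended phase proposed in
Ref.~\cite{Rodriguez03} requires sizes $\ln\cN<S^2/2\sigma^2$. We have not treated
the extended phase when $\ep\ln N\to\infty$, the box distribution of site energies,
or the eigenfunctions deeper in the band.

\end{document}
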